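# A short proof of chaos in the breathing circle billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonanno and Marò proved that, for a class of periodically breathing discs, the billiard map has positive topological entropy and many invariant measures of positive entropy. Their proof and its 2026 refinement by Lamas and Marò rest on Aubry–Mather theory and a theorem of Forni. We give an elementary, self-contained proof, in which the orbits are found by minimising an explicit function of finitely many variables. The proof also shows that an iterate of the billiard map, on a compact invariant set, has the full 2-shift as a factor.

## 1. Results

Let $R$ be a positive, nonconstant, 1-periodic $C^2$ function, and put
$$m=\min R,\qquad M=\max R,\qquad v=\max|\dot R|.$$
A particle of unit mass moves freely in the disc $|z|\le R(t)$. At an impact its tangential velocity is preserved and its radial velocity $\dot r$ becomes $-\dot r+2\dot R$. The angular momentum $c$ is conserved, and by symmetry we take $c\ge0$.

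For times $s<t$ write $\tau=t-s$, $a=R(s)$ and $b=R(t)$. On the strip
$$\Omega_c=\{(s,t):\ \tau>0,\ v\tau<m,\ c\tau<m^2\}$$
consider the generating function of [BM]:
$$h(s,t)=\frac{a^2+b^2+2D}{2\tau}+c\arctan\frac{c\tau}{D},\qquad D=\sqrt{a^2b^2-c^2\tau^2}.$$
It is $C^2$ and satisfies $h(s+1,t+1)=h(s,t)$. Subscripts on $h$ denote partial derivatives. The *billiard map* is defined on a subset of $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/\mathbb Z$, by
$$P_c\big(s,\,h_1(s,t)\big)=\big(t,\,-h_2(s,t)\big),\qquad (s,t)\in\Omega_c .$$
In §3 we check that $P_c$ is well defined and that its orbits are billiard trajectories.

### The theorem

Fix $\varepsilon\in(0,1)$ and let
$$\sigma=\min\left\{\frac m{2v},\ \frac{2m\sqrt{1+\sqrt{1-\varepsilon^2}}}{\sqrt{\max|(R^2)''|}}\right\}.$$
The class $\widetilde{\mathcal R}$ of [BM, Definition 2.2] consists of those $R$ with $\sigma>4$ that have a critical point $\bar t$ at which $\kappa=-\ddot R(\bar t)$ satisfies $\kappa m>vM$, $\kappa m>2M^2/\sigma^2$ and
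$$2<L<U-2,\qquad\text{where}\quad L=\sqrt{\frac{2M^2}{\kappa m-vM}},\quad U=\sqrt{\frac{2m^2}{2M^2/\sigma^2+vM}}. \tag{1}$$
For $0<c<\varepsilon m^2/\sigma$, the map $P$ of [BM] is the restriction of $P_c$ to $\mathbb T\times(\sigma_*,\infty)$, where $\sigma_*=\max_s h_1(s,s+\sigma)$.

**Theorem 1** (Bonanno–Marò [BM, Theorems 2.9 and 6.1]). *Let $R\in\widetilde{\mathcal R}$. There is $c_0>0$ such that, for every $c\in(0,c_0)$, the map $P$ has positive topological entropy and many invariant probability measures with positive metric entropy.*

We prove this with "many" meaning a continuum of distinct ergodic measures, all supported in one compact invariant set.

### Previous proofs

The proof in [BM] extends $P$ to a twist map of the whole cylinder and estimates where invariant curves could lie. It excludes them, for an interval of rotation numbers, by Mather's criterion [M1]. Aubry–Mather theory then provides invariant Cantor sets, and Forni's theorem [F] provides measures of positive entropy near them. These measures must then be transferred back to $P$.

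Lamas and Marò [LM] streamlined the estimates by perturbing from $c=0$, and relaxed the hypotheses on $R$ by using a sharper converse KAM criterion. Their proof still uses the extension, Aubry–Mather theory and Forni's theorem. There are other routes from the absence of invariant curves to positive entropy, due for instance to Angenent [A1, A2] and Slijepčević [S], but these also build on the general theory of twist maps.

### What is new

Our proof uses no theorem about twist maps and no lemma of [BM] or [LM]. Invariant curves, rotation numbers and extensions of the map do not appear. The orbits are constructed in Lemma 3 by calculus and compactness, and only textbook ergodic theory is needed afterwards. We obtain the following statement, which has simpler hypotheses and an explicit range of $c$.

**Theorem 2.** *Suppose that $\dot R(\bar t)=0$, let $\kappa=-\ddot R(\bar t)$, and suppose that some integer $q\ge2$ satisfies*
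$$\kappa q^2>2M,\qquad (q+2)v<m. \tag{2}$$
*Let*
$$0\le c<c_1:=\frac{m^2}{q+2}\sqrt{1-\Big(\frac{2M}{\kappa q^2}\Big)^2}.$$
*Then there are an integer $N\ge1$ and a compact set $\Lambda=P_c(\Lambda)$, on which all flight times lie in $[q,q+1]$, such that the full 2-shift is a topological factor of $P_c^N|_\Lambda$. The topological entropy of $P_c|_\Lambda$ is at least $(\log2)/N$, and $\Lambda$ carries a continuum of ergodic invariant probability measures of positive entropy.*

Several ideas behind Lemma 3 are classical. Its concavity hypothesis is the inequality in Mather's criterion [M1]. Constrained minimisation goes back to [M2]. The slowly varying "prices" are a discrete form of Mather's device of changing the cohomology class [M3]. The max–min comparison is that of Aubry and Le Daeron [AL], applied to an extremal minimiser as in [CL]. The simplification comes from allowing only two integer jumps. This makes the minimisation problem compact and lets a large price dictate a jump outright.

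## 2. The minimisation lemma

Call a real sequence $(t_n)_{n\in\mathbb Z}$ *stationary* if
$$h_2(t_{n-1},t_n)+h_1(t_n,t_{n+1})=0\qquad\text{for all }n. \tag{3}$$

**Lemma 3.** *Let $q$ be an integer. Let $h$ be any $C^2$ function on a neighbourhood of the strip $S=\{(s,t):q-1\le t-s\le q+2\}$ with $h(s+1,t+1)=h(s,t)$. Put*
$$F_{\alpha,\beta}(x)=h(-\alpha,x)+h(x,\beta),$$
*and assume:*

* **(H1)** $h_{12}<0$ *on* $S$;
* **(H2)** $F'_{q,q}(0)=F'_{q+1,q+1}(0)=0$;
* **(H3)** $F''_{\alpha,\beta}(0)<0$ *for all* $\alpha,\beta\in[q,q+1]$.

*Then there are $\eta>0$ and an integer $N\ge2$ with the following property. For every periodic sequence $(e_j)\in\{q,q+1\}^{\mathbb Z}$ there is a stationary sequence such that*
$$q\le t_{n+1}-t_n\le q+1,\qquad \operatorname{dist}(t_n,\mathbb Z)\ge\eta\qquad\text{for all }n, \tag{4}$$
*and $\lfloor t_{jN+1}\rfloor-\lfloor t_{jN}\rfloor=e_j$ for all $j$.*

The idea is to add to the action a price for each jump of the integer part of $t_n$. Prices do not affect equation (3). A large price dictates the jump. A slowly varying price cannot hold a point at an integer, because the action is strictly concave there.

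**Proof.** By (H3) and compactness there are $\eta\in(0,\frac12)$ and $\gamma>0$ such that
$$F''_{\alpha,\beta}(x)\le-2\gamma\qquad\text{for }|x|\le\eta\text{ and }\alpha,\beta\in[q-\eta,\,q+1+\eta]. \tag{5}$$
By periodicity $h$ is bounded on $S$. Choose $B>\max_Sh-\min_Sh$, and an integer $N\ge2$ with $2B/N\le\gamma\eta^2$.

Let $(e_j)$ have period $\ell$, and put $J=\ell N$. Set $p_{jN}=B$ if $e_j=q$ and $p_{jN}=-B$ if $e_j=q+1$. Define the other prices $p_n$ by linear interpolation. Then $p$ is $J$-periodic and
$$|p_n-p_{n-1}|\le\gamma\eta^2. \tag{6}$$

On the compact set of $J$-periodic sequences $x_n\in[0,1]$, $d_n\in\{q,q+1\}$, minimise
$$W(x,d)=\sum_{n=0}^{J-1}\big[\,h(x_n,\,x_{n+1}+d_n)+p_nd_n\,\big].$$
Among the minimisers choose one with the largest value of $x_0+\dots+x_{J-1}$. Define
$$k_0=0,\qquad k_{n+1}=k_n+d_n,\qquad t_n=k_n+x_n\qquad(n\in\mathbb Z).$$
We show that $\mathbf t=(t_n)$ is the required sequence.

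**Step 1: $d_{jN}=e_j$.** Otherwise, replacing $d_{jN}$ by $e_j$ lowers the price term by $B$ and changes one value of $h$ by less than $B$. This lowers $W$.

**Step 2: $q\le t_{n+1}-t_n\le q+1$.** Let $Q$ be the set of sequences $y$ with $y_{n+J}=y_n+k_J$ and $k_n\le y_n\le k_n+1$ for all $n$. Put $A(y)=\sum_{n=0}^{J-1}h(y_n,y_{n+1})$. On $Q$ the difference $W(y-k,d)-A(y)$ is constant. So $\mathbf t$ minimises $A$ on $Q$, and no other minimiser $y\in Q$ satisfies $y\ge\mathbf t$ termwise.

Let $T$ be either of the two maps
$$(Ty)_n=y_{n-1}+q,\qquad (Ty)_n=y_{n+1}-q-1 .$$
Since $T$ preserves $A$, the sequence $T\mathbf t$ minimises $A$ on $TQ$. Since $Tk\le k$, we have
$$y^+:=\max(\mathbf t,T\mathbf t)\in Q,\qquad y^-:=\min(\mathbf t,T\mathbf t)\in TQ .$$
Moreover,
$$A(y^+)+A(y^-)\le A(\mathbf t)+A(T\mathbf t).$$
Indeed, for each $n$ the left-hand terms minus the right-hand terms give either zero or the integral of $h_{12}$ over a rectangle whose vertices are the four arguments of $h$. This rectangle lies in the convex set $S$, so (H1) applies.

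As $A(y^-)\ge A(T\mathbf t)$, we get $A(y^+)\le A(\mathbf t)$, and hence $y^+=\mathbf t$. Thus $T\mathbf t\le\mathbf t$ for both maps $T$, which is the claim.

**Step 3: $0<x_n<1$.** Suppose that $x_n\in\{0,1\}$. Let $\alpha=t_n-t_{n-1}$, $\beta=t_{n+1}-t_n$ and $F=F_{\alpha,\beta}$. Since $t_n$ is an integer, moving it to $t_n+\xi$ (and repeating this $J$-periodically) changes $A$ by $F(\xi)-F(0)$. By Step 2, (5) and Taylor's formula,
$$F(\pm\eta)-F(0)\le\pm\eta F'(0)-\gamma\eta^2. \tag{7}$$
By (H1), the quantity $F'(0)=h_2(-\alpha,0)+h_1(0,\beta)$ increases with $\alpha$ and decreases with $\beta$. By (H2), it vanishes when $\alpha=\beta=d_n$.

*Suppose $x_n=0$.* Replacing $x_n$ by $\eta$ cannot lower $W$, so (7) gives $F'(0)>0$. We have $\alpha\le d_{n-1}$ and $\beta\ge d_n$. If $d_{n-1}\le d_n$, then $\alpha\le d_n\le\beta$ and so $F'(0)\le0$. Therefore $(d_{n-1},d_n)=(q+1,q)$. Make the admissible replacement
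$$(d_{n-1},x_n,d_n):\qquad (q+1,\,0,\,q)\ \longmapsto\ (q,\,1-\eta,\,q+1).$$
It amounts to moving $t_n$ to $t_n-\eta$, and it changes $W$ by
$$F(-\eta)-F(0)+p_n-p_{n-1}.$$
This is negative by (6) and (7), a contradiction.

*Suppose $x_n=1$.* Comparison with $x_n=1-\eta$ gives $F'(0)<0$. Now $\alpha\ge d_{n-1}$ and $\beta\le d_n$, so $d_{n-1}\ge d_n$ would give $F'(0)\ge0$. Therefore $(d_{n-1},d_n)=(q,q+1)$. The replacement $(q,1,q+1)\mapsto(q+1,\eta,q)$ changes $W$ by $F(\eta)-F(0)+p_{n-1}-p_n<0$, again a contradiction.

**Step 4: conclusion.** By Step 3, $\partial W/\partial x_n=0$ and $\partial^2W/\partial x_n^2\ge0$ at the minimiser. The first relation is (3). Suppose that $t_n=i+\xi$ with $i\in\mathbb Z$ and $|\xi|<\eta$. Then $\partial^2W/\partial x_n^2=F''_{\alpha,\beta}(\xi)$ with $\alpha=i-t_{n-1}$ and $\beta=t_{n+1}-i$, and this is negative by Step 2 and (5). So (4) holds. Finally $\lfloor t_n\rfloor=k_n$, and Step 1 gives the prescribed jumps. ∎

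## 3. The generating function

We return to the function $h$ of §1 and derive the facts about it that we need.

**First derivatives.** For $(s,t)\in\Omega_c$ define $\varphi\in[0,\pi/2)$ by $ab\sin\varphi=c\tau$. Then $D=ab\cos\varphi$ and
$$h=\frac{a^2+b^2+2ab\cos\varphi}{2\tau}+c\varphi. \tag{8}$$
Put
$$u=\frac{a+b\cos\varphi}{\tau},\qquad w=\frac{b+a\cos\varphi}{\tau},\qquad E=\frac{a^2+b^2+2ab\cos\varphi}{2\tau^2}.$$
Then $2E=u^2+c^2/a^2=w^2+c^2/b^2$. Both $u$ and $w$ lie in $(m/\tau,\,2M/\tau]$, and in particular exceed $v$.

The partial derivative of the right side of (8) with respect to $\varphi$ is $c-ab\sin\varphi/\tau=0$. We may therefore differentiate (8) as if $\varphi$ were constant:
$$h_1=E+u\dot R(s),\qquad h_2=-E+w\dot R(t). \tag{9}$$

**Second derivatives.** Regard $u=(a^2+D)/(a\tau)$ and $w=(b^2+D)/(b\tau)$ as functions of $(a,b,\tau)$. Using $D^2+c^2\tau^2=a^2b^2$, we find
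$$\partial_bu=\frac1{\tau\cos\varphi},\qquad \partial_\tau u=-\frac{w}{\tau\cos\varphi},\qquad \partial_\tau w=-\frac{u}{\tau\cos\varphi}.$$
Differentiate (9), writing $2E=u^2+c^2/a^2$ in the first formula and $2E=w^2+c^2/b^2$ in the second. This gives
$$h_{12}=-\frac{(u+\dot R(s))(w-\dot R(t))}{\tau\cos\varphi}<0, \tag{10}$$
and
$$h_{11}=u\Big(\ddot R(s)+\frac{w}{\tau\cos\varphi}\Big)\ \text{ if }\dot R(s)=0,\qquad h_{22}=w\Big(\ddot R(t)+\frac{u}{\tau\cos\varphi}\Big)\ \text{ if }\dot R(t)=0. \tag{11}$$
By (10), the pair $(s,h_1(s,t))$ determines $t$, so $P_c$ is well defined. Its orbits are the sequences $(t_n,h_1(t_n,t_{n+1}))$ with $(t_n)$ stationary and $(t_n,t_{n+1})\in\Omega_c$.

**Orbits are billiard trajectories.** Given $(s,t)\in\Omega_c$, let the particle move uniformly from $ae^{i\theta}$ at time $s$ to $be^{i(\theta+\pi-\varphi)}$ at time $t$. Its radial and tangential velocities are $(-u,\,c/a)$ at departure and $(w,\,c/b)$ at arrival. So it has energy $E$ and angular momentum $c$.

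This flight stays inside the disc. The distance $r$ to the origin is a convex function of time. Suppose $r(\xi)\ge R(\xi)$ for some $\xi\in(s,t)$. Then
$$\dot r(\xi)^2=2E-\frac{c^2}{r(\xi)^2}\ge\frac{2m^2}{\tau^2}-\frac{c^2}{m^2}>\frac{m^2}{\tau^2}>v^2 .$$
If $\dot r(\xi)>v$, convexity gives $r(t)>R(\xi)+v(t-\xi)\ge R(t)$. If $\dot r(\xi)<-v$, it gives $r(s)>R(s)$ in the same way. Both conclusions are false.

Now join such flights along a stationary sequence. At time $t_n$ the tangential velocity is $c/R(t_n)$ on both sides. Let $w$ belong to the incoming flight and $u$ to the outgoing one. By (9), equation (3) reads $(u+\dot R(t_n))^2=(w-\dot R(t_n))^2$. Both brackets are positive, so $-u=-w+2\dot R(t_n)$. This is the reflection law.

## 4. Proof of Theorem 2

**The hypotheses of Lemma 3.** Translate time so that $\bar t=0$. Since $q\ge2$, $(q+2)v<m$ and $c<c_1$, we have $S\subset\Omega_c$. So (10) gives (H1).

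For $j\in\{q,q+1\}$, the pairs $(-j,0)$ and $(0,j)$ have the same $E$. Since $\dot R(0)=0$, (9) gives (H2).

For $q\le\tau\le q+1$ we have $\sin\varphi\le c(q+2)/m^2$, so $c<c_1$ implies $\cos\varphi>2M/(\kappa q^2)$. Hence
$$\frac{\max(u,w)}{\tau\cos\varphi}\le\frac{2M}{q^2\cos\varphi}<\kappa .$$
By (11), both terms of $F''_{\alpha,\beta}(0)=h_{22}(-\alpha,0)+h_{11}(0,\beta)$ are negative. This is (H3).

**The shift factor.** Take $\eta$ and $N$ from Lemma 3. Let $X$ be the set of stationary sequences satisfying (4), modulo adding the same integer to all terms. It is compact in the product topology and invariant under the index shift.

The map $\mathbf t\mapsto(t_0\bmod1,\,h_1(t_0,t_1))$ is continuous on $X$. It is injective by (10): the image determines $(t_0,t_1)$ up to a common integer, and (3) then determines all other terms. So it identifies $X$ with a compact set $\Lambda$, and the index shift with $P_c|_\Lambda$.

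Define
$$\Pi:\Lambda\to\{q,q+1\}^{\mathbb Z},\qquad \Pi(\mathbf t)_j=\lfloor t_{jN+1}\rfloor-\lfloor t_{jN}\rfloor .$$
This map is continuous because the $t_n$ avoid $\mathbb Z$, and it intertwines $P_c^N$ with the shift. Its image is compact and, by Lemma 3, contains all periodic sequences. These are dense, so $\Pi$ is onto.

**Entropy and measures.** We use the following standard facts about homeomorphisms of compact metric spaces (see [W] for the entropy theory).

* Topological and metric entropy do not increase on passing to a factor, and are multiplied by $N$ on passing to the $N$-th iterate.
* Metric entropy is an affine function of the invariant measure.
* An ergodic measure on a topological factor has an ergodic lift. (Averaging any lift shows that the compact convex set of invariant lifts is nonempty, and its extreme points are ergodic.)

The first fact shows that $P_c|_\Lambda$ has topological entropy at least $(\log2)/N$.

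For $\rho\in(0,1)$, lift the Bernoulli measure with weights $(\rho,1-\rho)$ through $\Pi$ to a $P_c^N$-ergodic measure $\nu_\rho$. Put
$$\mu_\rho=\frac1N\sum_{i=0}^{N-1}(P_c^i)_*\nu_\rho .$$
This measure is $P_c$-invariant. It is ergodic because it agrees with $\nu_\rho$ on $P_c$-invariant sets. The $N$ summands are isomorphic for $P_c^N$, so the metric entropies satisfy
$$N\operatorname{ent}(P_c,\mu_\rho)=\operatorname{ent}(P_c^N,\nu_\rho)\ge-\rho\log\rho-(1-\rho)\log(1-\rho)>0 .$$
The measures $\nu_\rho$ are distinct, and $\nu_\rho$ is one of the at most $N$ ergodic components of $\mu_\rho$ for $P_c^N$. So $\rho\mapsto\mu_\rho$ is at most $N$-to-one, and we obtain a continuum of measures. ∎

## 5. Proof of Theorem 1

Let $R\in\widetilde{\mathcal R}$ and take $q=\lceil L\rceil\ge3$. By (1) and the definition of $\sigma$,
$$4\le q+1<L+2<U<\sigma\le\frac m{2v}.$$
Hence $(q+2)v<2\sigma v\le m$. Also $\kappa q^2\ge\kappa L^2>2M^2/m\ge2M$. So (2) holds and Theorem 2 applies.

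It remains to show that, for small $c$, the set $\Lambda$ lies in the domain $\mathbb T\times(\sigma_*,\infty)$ of $P$. It suffices to prove
$$\min_{q\le t-s\le q+1}h_1(s,t)>\max_s h_1(s,s+\sigma)=\sigma_* . \tag{12}$$
By periodicity both extrema are taken over compact sets, so both are continuous in $c$ near $0$. It is therefore enough to check (12) at $c=0$.

At $c=0$ we have $h_1=\frac12u^2+u\dot R(s)$ with $u=(a+b)/\tau$. In particular $\sigma_*\le 2M^2/\sigma^2+2Mv/\sigma$. If $\tau\le q+1$, then $u>2m/U>v$. Since $\frac12u^2-vu$ is increasing for $u\ge v$,
$$h_1>\frac{2m^2}{U^2}-\frac{2mv}{U}=\frac{2M^2}{\sigma^2}+vM-\frac{2mv}{U}\ge\frac{2M^2}{\sigma^2}+\frac{vM}{2}\ge\sigma_* ,$$
where the last two inequalities use $U>4$ and $\sigma>4$.

Thus there is a positive $c_0\le\min\{c_1,\varepsilon m^2/\sigma\}$ such that (12) holds for all $c\in(0,c_0)$. For these $c$ we have $P|_\Lambda=P_c|_\Lambda$, and Theorem 2 gives both conclusions of Theorem 1. ∎

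## 6. Remarks on scope

**Sinusoidal breathing.** Theorem 2 applies to $R(t)=\delta(\lambda+\sin2\pi t)$ for all $\delta>0$ and $\lambda\ge27$. Let $q$ be the largest integer with $q+2<m/v=(\lambda-1)/(2\pi)$. Then $q\ge2$ and $\lambda+1\le2\pi(q+3)+2<2\pi^2q^2$, which gives $\kappa q^2>2M$.

**The class of Lamas and Marò.** Their theorem for $c>0$ assumes $\sigma>2$ and, at a maximum point of $R$,
$$\kappa>\frac{\omega+1}{2(M+m)}\Big(\frac{8M^2}{(\omega-1)^3}-A_{\rm low}\Big)\qquad\text{for some }\omega\in(1,\sigma-1).$$
Here $A_{\rm low}$ is an explicit quantity which, by an estimate in [LM, §3.1], is less than $4M^2/(\omega-1)^3$. It follows that $\kappa(\sigma-2)^2>M$, so $q=\lceil2\sigma\rceil-3$ satisfies (2). Theorem 2 therefore gives positive entropy for all these billiards too. For this class our flight times may exceed $\sigma$, so the conclusion concerns $P_c$, whereas [LM] treats the restriction $P$.

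**Location of the measures.** The proofs through Forni's theorem also place their measures near Aubry–Mather measures. This by-product is not part of Theorem 1, and we do not claim it for the measures $\mu_\rho$.

## References

[A1] S. B. Angenent, *Monotone recurrence relations, their Birkhoff orbits and topological entropy*, Ergodic Theory Dynam. Systems 10 (1990), 15–41.

[A2] S. B. Angenent, *A remark on the topological entropy and invariant circles of an area preserving twistmap*, in: Twist Mappings and Their Applications, Springer, 1992.

[AL] S. Aubry and P. Y. Le Daeron, *The discrete Frenkel–Kontorova model and its extensions I*, Physica D 8 (1983), 381–422.

[BM] C. Bonanno and S. Marò, *Chaotic motion in the breathing circle billiard*, Ann. Henri Poincaré 23 (2022), 255–291; arXiv:2010.06348. Numbering follows the preprint of October 2020.

[CL] L. A. Caffarelli and R. de la Llave, *Planelike minimizers in periodic media*, Comm. Pure Appl. Math. 54 (2001), 1403–1441.

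[F] G. Forni, *Construction of invariant measures supported within the gaps of Aubry–Mather sets*, Ergodic Theory Dynam. Systems 16 (1996), 51–86.

[LM] J. Lamas and S. Marò, *Breaking of invariant curves: from the Fermi–Ulam map to the breathing circle billiard*, arXiv:2605.19493 (2026).

[M1] J. N. Mather, *Glancing billiards*, Ergodic Theory Dynam. Systems 2 (1982), 397–403.

[M2] J. N. Mather, *Variational construction of orbits of twist diffeomorphisms*, J. Amer. Math. Soc. 4 (1991), 207–263.

[M3] J. N. Mather, *Variational construction of connecting orbits*, Ann. Inst. Fourier 43 (1993), 1349–1386.

[S] S. Slijepčević, *A new measure of instability and topological entropy of area-preserving twist diffeomorphisms*, arXiv:1703.01815 (2017).

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
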